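\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\tc}{{\mathbf{TC}}}
\newcommand{\A}{{\mathcal A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Concentric Spheres and Motion Planning]{Topological Robotics: Concentric Spheres\\
and Motion without Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Farber and Yuzvinsky that the least order of instability of a motion planner for $n$ distinct particles is $2n-2$ in the plane and $2n-1$ in three-dimensional space. For the upper bound we move the particles along two straight segments, with a rotation inserted in the planar case. For the lower bound we place them on concentric spheres and ask the planner to reverse the order of the spheres. Neither argument uses any information about the cohomology, the homotopy groups or the homotopy dimension of the configuration space. The proof works in $\R^m$ for every $m\geq 2$, and the lower bound argument also applies to hyperplane arrangements.
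\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the problem of steering $n\geq 2$ labelled particles in $\R^m$ from given positions to prescribed new positions, so that no two of them ever meet. The states of this system form the space
$$C_n(\R^m)=\{(A_1,\dots,A_n);\ A_j\in\R^m,\ A_j\neq A_k \text{ for } j\neq k\}.$$
The motion cannot be chosen to depend continuously on its two ends. The amount of discontinuity of a motion planner is measured by its {\it order of instability}, and the least possible order is the {\it topological complexity} $\tc$ of Farber \cite{F1,F2}. The definitions are in \S\ref{problem}.

Our aim is a simple proof of the two main results of Farber and Yuzvinsky \cite{FY}:

\begin{theorem}\label{plane}
The order of instability of every motion planner in $C_n(\R^2)$ is at least $2n-2$, and this value is attained.
\end{theorem}

\begin{theorem}\label{space}
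The order of instability of every motion planner in $C_n(\R^3)$ is at least $2n-1$, and this value is attained.
\end{theorem}

The proofs in \cite{FY} rest on the cohomology ring and the homotopy dimension of $C_n(\R^m)$. Farber and Grant \cite{FG} settled the even dimensions $m\geq4$, left open in \cite{FY}, by obstruction theory. Several parts of the argument have since been simplified. Mas-Ku and Torres-Giese \cite{MT} obtained the lower bound for odd $m$ from a retraction onto $(S^{m-1})^{n-1}$. They also built a planner with $2n-1$ rules, which spreads the two configurations level by level along two auxiliary lines. Farber \cite{F3} gave optimal planners for both parities of $m$ by deforming configurations into a line and joining the $n!$ orderings of the line by chosen paths. In the plane the retraction yields only the lower bound $n$. Here the sharp bound has been derived from monomial bases of the Orlik--Solomon algebra \cite{FY,Y}, and, by Grant, Lupton and Oprea \cite{GLO}, from asphericity together with a theorem on the cohomological dimension of pairs of subgroups.

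The present proof consists of two constructions, which to our knowledge are new in this problem.

{\it Upper bound.} Rank the initial positions by their first coordinates and the final positions by their second coordinates. Each particle travels straight to the point whose coordinates are its two ranks, and from there straight to its goal. For even $m$, one rotation in the middle saves a rule. No auxiliary lines, estimates of gaps or chosen paths are needed.

{\it Lower bound.} Start with the particles on concentric spheres of radii $0,1,\dots,n-1$ and end with radii $n-1,\dots,1,0$. Such a task is described by $2n-2$ unit vectors, and every local rule makes all of them homotopic to one another. This leaves a two-line computation on a product of spheres. The planar case needs no separate treatment.

The following ideas are borrowed. Defining local domains by the number of distinct projections of the particles to a line is due to \cite{MT}, and letting the first two particles determine this line when $m$ is even is due to \cite{F3}. Products of spheres in configuration spaces are classical \cite{C}. Testing a planner on a pair of such families is close to the argument of \cite{GLO} and to the method of disjoint tori, which goes back to Farber and is surveyed in \cite{K}. The general lemmas of \S\ref{problem} are known; we include their proofs.

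\section{The motion planning problem}\label{problem}

We begin with the terminology of \cite{F1,F2}. Let $X$ be a connected manifold. A {\it local rule} on a set $F\subset X\times X$ assigns continuously to each $(A,B)\in F$ a path in $X$ from $A$ to $B$. In other words, it is a homotopy between the two projections $p_1,p_2:F\to X$. The number $\tc(X)$ is the least size of an open cover of $X\times X$ by sets admitting local rules.

\begin{definition}
A motion planner in $X$ is a partition of $X\times X$ into Euclidean neighbourhood retracts (ENRs) $F_1,\dots,F_k$, called local domains, with a local rule on each. Its order of instability is the largest number of closures $\bar F_i$ sharing a point.
\end{definition}

We use two textbook facts about ENRs. First, a locally closed semialgebraic subset of a Euclidean space is an ENR, being locally compact and locally contractible; see \cite[\S9.3]{BCR} and \cite[IV.8.12]{D}. Second, an ENR $F\subset X\times X$ has an open neighbourhood $V$ with a retraction $h:V\to F$ homotopic in $X\times X$ to the inclusion of $V$; see \cite[IV.8.7]{D}. If $F$ admits a local rule then so does $V$, since $p_1\simeq p_1h\simeq p_2h\simeq p_2$ on $V$. In particular, a planner with $k$ local domains gives $\tc(X)\leq k$.

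The first lemma is essentially from \cite{F2}. We phrase it in terms of homotopies of maps, as in \cite{MM}.

\begin{lemma}\label{cover}
Let $A,B:K\to X$ be continuous maps from a compact metric space. If $\tc(X)=q$, or if $X$ has a motion planner with order of instability $q$, then $K$ is covered by $q$ open sets on each of which $A\simeq B$.
\end{lemma}

\begin{proof}
Put $g=(A,B):K\to X\times X$. In the first case, pull back an open cover by $g$.

In the second case, enlarge each local domain $F_i$ to an open set $V_i$ admitting a local rule. No $q+1$ of the compact sets $g^{-1}(\bar F_i)$ share a point, so for small $\varepsilon$ the same holds for their open $\varepsilon$-neighbourhoods $O_i$. The open sets $U_i=O_i\cap g^{-1}(V_i)$ cover $K$, and $A\simeq B$ on each of them. Choose continuous functions $f_i\geq0$ on $K$ which are positive exactly on $U_i$. For a nonempty set $I$ of indices let
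$$U_I=\Big\{z\in \bigcap_{i\in I}U_i;\ f_i(z)>f_j(z)\text{ for all } i\in I,\ j\notin I\Big\}.$$
These sets are open, and are empty for $|I|>q$. They cover $K$, since $z\in U_I$ for $I=\{i;\ z\in U_i\}$. Distinct sets $I$ of the same size give disjoint sets $U_I$. Hence the $q$ unions $\bigcup_{|I|=p}U_I$, where $p=1,\dots,q$, are as required.
\end{proof}

The second lemma is Rudyak's lower bound for the higher topological complexity of a sphere \cite[\S4]{R}. It is the only place where cohomology appears.

\begin{lemma}\label{spheres}
Let $d\geq1$ and $s\geq2$. Suppose that $(S^d)^s$ is covered by $q$ open sets, on each of which all $s$ projections to $S^d$ are homotopic. Then $q\geq s$, and $q\geq s+1$ if $d$ is even.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_s$ be the pullbacks of a generator of $H^d(S^d;\Q)$ by the projections, so that $e_j^2=0$ and $e_1\cdots e_s\neq0$. Each class $c_j=e_j-e_1$ vanishes on every set of the cover. A product of $q$ such classes is therefore zero: lift its $i$-th factor to a class relative to the $i$-th set, and the product lifts to a class relative to the whole space. But
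$$e_1\cdot c_2c_3\cdots c_s=e_1\cdots e_s\neq0,$$
so $q>s-1$. If $d$ is even then $c_2^2=-2e_1e_2$ and
$$c_2^2\,c_3\cdots c_s=-2e_1\cdots e_s\neq0,$$
so $q>s$.
\end{proof}

\section{Particles in Euclidean space: the main results}

Fix $n\geq2$ and $m\geq2$, and write
$$X=C_n(\R^m),\qquad
N=\begin{cases}2n-2&\text{for $m$ even},\\ 2n-1&\text{for $m$ odd}.\end{cases}$$

\begin{theorem}\label{upper}
There is a motion planner in $X$ with $N$ local domains.
\end{theorem}

\begin{theorem}\label{lower}
Every motion planner in $X$ has order of instability at least $N$, and $\tc(X)\geq N$.
\end{theorem}

The order of instability cannot exceed the number of local domains, and neither can $\tc(X)$. Hence:

\begin{corollary}\label{main}
The least order of instability of a motion planner in $C_n(\R^m)$ is $N$, and $\tc(C_n(\R^m))=N$. \qed
\end{corollary}

Theorems \ref{plane} and \ref{space} are the cases $m=2$ and $m=3$. For even $m\geq4$ we recover the theorem of \cite{FG}, which was conjectured in \cite{FY}.

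\section{Proof of Theorem \ref{upper}}

\subsection*{Ranks}

For $x\in\R^n$ let $\nu(x)$ be the number of distinct values among $x_1,\dots,x_n$. List the indices in increasing order of $x_j$, putting the smaller index first in a tie, and let $\hat x_j\in\{1,\dots,n\}$ be the place of $j$ in the list. Then:
\begin{enumerate}
\item[(a)] For $0<t\leq1$ the coordinates of $(1-t)x+t\hat x$ are distinct.
\item[(b)] The function $\nu$ is lower semicontinuous, and $\hat x$ is locally constant on each level set of $\nu$.
\end{enumerate}
Property (a) holds because $\hat x_j<\hat x_k$ implies $x_j\leq x_k$. For (b), note that a small perturbation of $x$ preserves all strict inequalities between coordinates. So it either breaks a tie and increases $\nu$, or leaves both $\nu$ and $\hat x$ unchanged.

We also note that if a finite sum of integer-valued lower semicontinuous functions is constant on a set, then each summand is locally constant on that set. Indeed, near a given point no summand can decrease, and so none can increase.

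\subsection*{Odd $m$}

Given $A,B\in X$, let $x_j$ be the first coordinate of $A_j$ and let $y_j$ be the second coordinate of $B_j$. Define a configuration $W$ by
$$W_j=(\hat x_j,\hat y_j,0,\dots,0),$$
and move linearly from $A$ to $W$ and then linearly from $W$ to $B$. By (a), the particles have distinct first coordinates on the first segment once they have left $A$, and distinct second coordinates on the second segment until they reach $B$. So there are no collisions.

Take as local domains the $2n-1$ level sets of the function
$$\nu(x)+\nu(y)\in\{2,\dots,2n\}.$$
They are semialgebraic, and locally closed by semicontinuity, so they are ENRs. On each of them $W$ is locally constant by (b), so the path depends continuously on $(A,B)$.

\subsection*{Even $m$}

We make the same construction with axes attached to the first two particles. Identify $\R^m$ with $\C^{m/2}$, keeping the real scalar product, and put
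$$a=\frac{A_2-A_1}{|A_2-A_1|},\qquad b=\frac{B_2-B_1}{|B_2-B_1|},\qquad
x_j=\langle A_j,a\rangle,\qquad y_j=\langle B_j,ib\rangle .$$
For a unit vector $w$ define $W(w)\in X$ by
$$W_j(w)=(\hat x_j+i\hat y_j)\,w.$$
Join $a$ to $b$ in the unit sphere by the path $w_t$, $0\le t\le 1$, which is the shortest arc if $b\neq-a$ and is $e^{\pi it}a$ if $b=-a$. Move linearly from $A$ to $W(a)$, rotate along $W(w_t)$, and move linearly from $W(b)$ to $B$. Since $\langle W_j(a),a\rangle=\hat x_j$ and $\langle W_j(b),ib\rangle=\hat y_j$, property (a) again excludes collisions.

Now $x_1\neq x_2$ and $y_1=y_2$, so $2\leq\nu(x)\leq n$ and $1\leq\nu(y)\leq n-1$. Let $\delta=0$ if $b=-a$ and $\delta=1$ otherwise; this function of $(A,B)$ is lower semicontinuous. Take as local domains the $2n-2$ level sets of
$$\nu(x)+\nu(y)+\delta\in\{3,\dots,2n\}.$$
As before they are semialgebraic and locally closed, hence ENRs. On each of them $\hat x$, $\hat y$ and $\delta$ are locally constant, so the path depends continuously on $(A,B)$. \qed

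\section{Proof of Theorem \ref{lower}}\label{prooflower}

Let $K=(S^{m-1})^{2n-2}$, and denote its projections to the unit sphere $S^{m-1}\subset\R^m$ by $u_2,\dots,u_n$ and $v_1,\dots,v_{n-1}$. Define $A,B:K\to X$ by
$$A=\big(0,\ u_2,\ 2u_3,\ \dots,\ (n-1)u_n\big),\qquad
B=-\big((n-1)v_1,\ \dots,\ 2v_{n-2},\ v_{n-1},\ 0\big).$$
For $j<k$ we have $|A_j|<|A_k|$ and $|B_j|>|B_k|$, so these are indeed configurations. Let $\phi_{jk}:X\to S^{m-1}$ be the direction from particle $j$ to particle $k$. Pulling the inner particle of the two to the origin, that is, normalizing the nonzero vectors $A_k-tA_j$ and $tB_k-B_j$ for $0\leq t\leq1$, gives homotopies
$$\phi_{jk}\circ A\simeq u_k,\qquad \phi_{jk}\circ B\simeq v_j .$$
Consequently, on any set where $A\simeq B$ we have $u_k\simeq v_j$ for all $j<k$. In particular $u_k\simeq v_1\simeq u_n\simeq v_j$ there for every $k\geq2$ and every $j\leq n-1$, so all $2n-2$ projections are homotopic on that set.

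Let $q$ be $\tc(X)$ or the order of instability of a motion planner in $X$. By Lemma \ref{cover}, $K$ is covered by $q$ open sets of this kind. Lemma \ref{spheres} with $d=m-1$ and $s=2n-2$ gives $q\geq N$. \qed

\medskip
This completes the proof of Theorems \ref{plane} and \ref{space}.

\medskip
{\bf Remark.} In the notation of \cite{R}, the argument above shows that
$\tc(C_n(\R^m))\geq\tc_{2n-2}(S^{m-1})$. By Corollary \ref{main} and Lemma \ref{spheres} this is an equality. Thus the dependence of the answer on the parity of $m$ is inherited from the sphere.

\section{Example: a hyperplane arrangement as obstacle}

Farber and Yuzvinsky deduce Theorem \ref{plane} from the following statement \cite[Theorem 8]{FY}. We did not need it, but the argument of \S\ref{prooflower} also proves its harder half, the lower bound, with no use of the Orlik--Solomon algebra.

\begin{theorem}\label{arr}
Let $M\subset\C^\ell$ be the complement of an arrangement $\A$ of linear hyperplanes whose defining forms span a space of dimension $r\geq1$. Suppose that among these forms there are $\alpha_1,\dots,\alpha_{2r-1}$ such that $\alpha_1,\dots,\alpha_r$ are linearly independent, and so are $\alpha_{r+1},\dots,\alpha_{2r-1},\alpha_j$ for each $j\leq r$. Then $\tc(M)=2r$.
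\end{theorem}

\begin{proof}
Since $\tc$ is a homotopy invariant \cite{F1}, we may factor out the common kernel of the forms and assume $\ell=r$.

An ordered basis $\beta_1,\dots,\beta_r$ of linear forms determines a map $T:(S^1)^r\to\C^r$ by the equations $\beta_k(T(z))=R^kz_k$, where $R$ is a large real number. Let $\alpha=\sum\lambda_k\beta_k$ be a defining form of $\A$, with last nonzero coefficient $\lambda_p$. For large $R$, the term $\lambda_pR^pz_p$ of $\alpha\circ T$ has larger modulus than the sum of all the others. Hence $\alpha\circ T$ never vanishes and is homotopic to $z_p$ as a map to $\C^*\simeq S^1$. One $R$ serves for all the finitely many $\alpha$, and then $T$ takes values in $M$.

Let $K=(S^1)^{2r}$ have coordinates $u_1,\dots,u_r,v_1,\dots,v_r$. Define $A,B:K\to M$ by this construction, using the variables $u$ and the basis $(\alpha_1,\dots,\alpha_r)$ for $A$, and the variables $v$ and the basis $(\alpha_{r+1},\dots,\alpha_{2r-1},\alpha_1)$ for $B$. Consider a set on which $A\simeq B$. For $j\leq r$ the form $\alpha_j$ is not in the span of $\alpha_{r+1},\dots,\alpha_{2r-1}$, so composing with it gives $u_j\simeq v_r$. For $k<r$, composing with $\alpha_{r+k}$ gives $u_p\simeq v_k$ for some $p$. Thus all $2r$ projections are homotopic on this set, and Lemmas \ref{cover} and \ref{spheres} give $\tc(M)\geq2r$.

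For the opposite inequality we repeat the short argument of \cite{FY}. The map $z\mapsto(\alpha_1(z),z/\alpha_1(z))$ identifies $M$ with $\C^*\times M^*$, where $M^*=M\cap\{\alpha_1=1\}$. Being a smooth affine variety of complex dimension $r-1$, the space $M^*$ has the homotopy type of a CW complex of dimension at most $r-1$; see \cite[Theorem 7.2]{Mi}. By \cite{F1}, connected polyhedra satisfy $\tc(Y)\leq2\dim Y+1$ and $\tc(Y\times Z)\leq\tc(Y)+\tc(Z)-1$, and $\tc(S^1)=2$. Hence $\tc(M)\leq2+(2r-1)-1=2r$.
\end{proof}

\end{document}
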